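# A short proof of the Belegradek–Szczepański theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belegradek and Szczepański proved that infinitely many non-conjugate, non-parabolic homomorphisms from a finitely generated group to a relatively hyperbolic group yield a nontrivial action on an $\mathbb R$-tree. If the homomorphisms are injective, the arc stabilizers are locally elementary. We give a proof in which a three-line connectedness argument replaces all analysis of the cusps. It uses neither the Tits alternative nor the almost malnormality of peripheral subgroups, and it describes the arc stabilizers without assuming injectivity.

## 1. Introduction

Throughout, $G$ is a non-elementary relatively hyperbolic group in the sense of [BS, Definition 1.1]. Thus $G$ acts properly discontinuously by isometries on a proper geodesic hyperbolic space $X$, inducing a geometrically finite convergence action with limit set $\partial X$. The *peripheral subgroups* are the stabilizers of the parabolic points. Neither they nor $G$ need be finitely generated.

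A subgroup is *parabolic* if it lies in a peripheral subgroup (see the final remark on this convention). It is *elementary* if its limit set has at most two points, or equivalently if it is finite, virtually $\mathbb Z$, or parabolic. Arcs are nondegenerate, and their stabilizers are setwise stabilizers.

**Theorem.** *Let $H$ be a finitely generated group, and let $\rho_k\colon H\to G$, $k\in\mathbb N$, be pairwise non-conjugate homomorphisms whose images are not parabolic.*

*(i) $H$ acts by isometries on an $\mathbb R$-tree $T$ with no global fixed point.*

*(ii) For this action, if a finitely generated subgroup $\Gamma\le H$ stabilizes an arc of $T$, then $\rho_k(\Gamma)$ is elementary for infinitely many $k$. In particular, if the $\rho_k$ are injective, then $\Gamma$ is isomorphic to an elementary subgroup of $G$.*

Part (i) and the last sentence of (ii) make up the main theorem of Belegradek and Szczepański [BS, Theorem 1.2].

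### Previous work

The construction of $T$ by rescaling is due to Bestvina [Be] and Paulin [P1]. For hyperbolic $G$, Paulin [P2] controlled arc stabilizers by showing that their commutators almost fix the midpoint of an approximating geodesic; see also Bridson–Swarup [BSw]. Groves [Gr] treated torsion-free groups with free abelian peripheral subgroups.

The simplest earlier proof of the general statement that I know is the one in [BS]. It quotes Paulin's estimate. It then has to deal with midpoints that run up a cusp, where there is no uniform bound on the number of elements that almost fix a point. This leads to three cases.

1. The midpoints stay in a compact set modulo $G$. One counts commutators and applies Tukia's Tits alternative for convergence groups.
2. The midpoints escape, and all commutators have finite order. One applies the Tits alternative again.
3. The midpoints escape, and some commutator has infinite order. One uses that distinct peripheral subgroups have finite intersection, and then that an infinite parabolic group has a unique fixed point.

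Druţu and Sapir [DS] obtained generalizations through a much longer theory of actions on tree-graded spaces. Guirardel and Levitt [GL] use the construction of [BS]. There are related results for Dehn fillings [DG] and for acylindrical actions [GH]. The action on $X$ is not acylindrical when there is a cusp.

### What is new

We do not fix the midpoint in advance. Unless the group under consideration is parabolic, connectedness forces the approximating geodesic to pass near the cocompact part of $X$, at a point far from its ends. We count commutators at that point. This has the following effects.

- Cases 2 and 3 disappear. The same connectedness lemma also shows that the $\rho_k$ diverge, so one fixed system of horoballs serves for the whole proof.
- The count shows directly that each generator has a finite conjugacy class. So neither free subgroups nor injectivity are needed.
- Part (ii) reduces to one inequality in $X$ (Proposition 3), whose proof involves no limits.

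An inequality of the same shape is due to Coulon, in terms of invariants that are finite for acylindrical actions; see [CS, §2.5]. The rescaling and the use of commutators remain those of Bestvina and Paulin, but we prove the estimate we need rather than quoting it. That a path between two horoballs meets the cocompact part is a familiar observation (see, for example, the proof of [DG, Lemma 2.3]). The new step is to use it to choose where to count.

## 2. Background

We use only the following standard forms of the definitions.

**Horoballs.** The space $X$ can be chosen to satisfy Gromov's original definition of relative hyperbolicity [Bo, §6], [Hr, Theorem 1.1 and §3.2]. That is, there are pairwise disjoint open sets $B_\xi\subset X$, indexed by the parabolic points, such that $gB_\xi=B_{g\xi}$ for all $g\in G$, and $G$ acts cocompactly on
$$Y=X\setminus\bigcup_\xi B_\xi .$$
This decomposition is also used in [BS]. We need nothing about the shape of the $B_\xi$.

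Fix $o\in X$ and $r\ge0$ such that every point of $Y$ is within $r$ of the orbit $Go$. By properness, the set $F_R=\{g\in G: d(o,go)\le R+2r\}$ is finite for every $R\ge 0$.

> **(F)** For every $w\in Y$, the set $\{g\in G: d(w,gw)\le R\}$ is conjugate to a subset of $F_R$.

Indeed, if $d(w,fo)\le r$ and $d(w,gw)\le R$, then $f^{-1}gf\in F_R$.

**Thin triangles.** Write $(u|v)_z=\frac12\big(d(z,u)+d(z,v)-d(u,v)\big)$. Hyperbolicity gives $\delta\ge0$ such that points on any geodesics $[z,u]$ and $[z,v]$ at the same distance $t\le(u|v)_z$ from $z$ are at most $\delta$ apart [BH, III.H.1.16–17]. Since $(u|v)_z\ge d(z,u)-d(u,v)$, we have:

> **(T)** If $p\in[z,u]$ and $d(p,u)\ge d(u,v)$, then there is $p'\in[z,v]$ with $d(z,p')=d(z,p)$ and $d(p,p')\le\delta$.

**The boundary.** The limit set $\Lambda E$ of a subgroup $E\le G$ is the set of accumulation points of $Eo$ in $\partial X$. Sequences at bounded distance from each other have the same limits in $\partial X$. In particular, passing to a finite-index subgroup does not change the limit set. A convergence action is properly discontinuous on distinct triples, so a subgroup fixing three points of $\partial X$ is finite.

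## 3. Sets that almost fix two distant points

**Lemma 1.** *Suppose that $S\subset G$ generates a non-parabolic subgroup, and let $z\in X$. Then every connected set $Z\subset X$ containing $z$ and $Sz$ meets $Y$.*

*Proof.* Otherwise $Z$ is covered by the disjoint open sets $B_\xi$, so it lies in a single $B_\xi$. For each $s\in S$ we then have $sz\in B_\xi\cap B_{s\xi}$, so $s\xi=\xi$. Thus $\langle S\rangle$ is parabolic, a contradiction. ∎

The next lemma is the classical fact behind Paulin's estimate: an isometry that almost fixes the ends of a geodesic acts on its middle almost as a translation.

**Lemma 2.** *Let $\gamma\colon[0,L]\to X$ be a geodesic from $x$ to $y$, and let $g\in G$ move both $x$ and $y$ by at most $R$. Put $\tau(g)=d(x,gy)-L$. Then $|\tau(g)|\le R$, and*
$$d\big(g\gamma(t),\,\gamma(t+\tau(g))\big)\le2\delta\qquad\text{for } R\le t\le L-R .$$

*Proof.* The bound on $\tau(g)$ is the triangle inequality. Choose a geodesic $\sigma$ between $x$ and $gy$.

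The point $p=g\gamma(t)$ satisfies $d(p,gx)=t\ge d(gx,x)$. Apply (T) to $g\gamma$ and $\sigma$ at their common endpoint $gy$. This gives $p'\in\sigma$ with $d(p,p')\le\delta$ and $d(p',gy)=L-t\ge d(gy,y)$.

Now apply (T) to $\sigma$ and $\gamma$ at their common endpoint $x$. It shows that $p'$ is within $\delta$ of the point of $\gamma$ with parameter
$$d(x,p')=d(x,gy)-(L-t)=t+\tau(g). \qquad ∎$$

**Proposition 3.** *Let $N=|F_{12\delta}|$. Suppose that every element of $S\subset G$ moves both $x$ and $y$ by at most $D$, and that $d(x,y)\ge6ND$. Then $E=\langle S\rangle$ is elementary.*

*Proof.* We may assume that $E$ is not parabolic. Put $R=ND$, and let $\gamma$ be a geodesic from $x$ to $y$. Its length is at least $6R$.

Let $W_n$ be the set of products of at most $n$ elements of $S^{\pm1}$. Since $N\ge1$, we have $S\subset W_N$. Elements of $W_N$ move $x$ and $y$ by at most $R$, so Lemma 2 applies to all $g\in W_N$ and all $t\in[R,5R]$.

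*Step 1: a point of $Y$ near $\gamma$.* The closed $2\delta$-neighbourhood of $\gamma([2R,4R])$ is connected. It contains $z=\gamma(3R)$, and by Lemma 2 it contains $Sz$. By Lemma 1 there are $w\in Y$ and $t\in[2R,4R]$ such that $m=\gamma(t)$ satisfies $d(w,m)\le2\delta$.

*Step 2: each $s\in S$ has finitely many conjugates in $E$.* Let $b\in W_N$. The numbers $t$, $t+\tau(s)$ and $t+\tau(b)$ lie in $[R,5R]$. Applying Lemma 2 to $b$ and then to $s$ shows that $sbm$ is within $4\delta$ of $\gamma(t+\tau(b)+\tau(s))$. Applying it in the other order shows the same for $bsm$.

Hence $s^{-1}b^{-1}sb$ moves $m$ by at most $8\delta$, and so moves $w$ by at most $12\delta$. By (F), it takes at most $N$ values as $b$ ranges over $W_N$. The sets $C_n=\{b^{-1}sb: b\in W_n\}$ therefore satisfy
$$\{s\}=C_0\subseteq C_1\subseteq\dots\subseteq C_N,\qquad |C_N|\le N .$$
So $C_n=C_{n+1}$ for some $n<N$. This finite set is invariant under conjugation by $S^{\pm1}$, so it is the whole conjugacy class of $s$ in $E$.

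*Step 3: the limit set.* For $s\in S$, Step 2 shows that $d(sho,ho)=d(h^{-1}sho,o)$ is bounded as $h$ ranges over $E$. So $s$ fixes $\Lambda E$ pointwise, and hence so does $E$. If $\Lambda E$ contained three points, then $E$ would be finite and $\Lambda E$ would be empty. Thus $|\Lambda E|\le2$. ∎

## 4. Proof of the theorem

Let $A$ be a finite nonempty generating set of $H$. Put
$$\ell_k(x)=\max_{a\in A}d(x,\rho_k(a)x),\qquad \mu_k=\inf_{x\in X}\ell_k(x).$$

**The scales $\mu_k$ tend to infinity.** Suppose $\mu_k<R$, and choose $x$ with $\ell_k(x)\le R$. The closed ball of radius $R$ about $x$ is connected and contains $\rho_k(A)x$. By Lemma 1 it contains a point $w\in Y$, and then $\ell_k(w)\le3R$. By (F), some conjugate of $\rho_k$ maps $A$ into $F_{3R}$. Only finitely many homomorphisms do so, and the $\rho_k$ are pairwise non-conjugate. Hence $\mu_k<R$ for only finitely many $k$.

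**The tree.** Discard the finitely many $k$ with $\mu_k=0$. Choose $x_k$ with $\ell_k(x_k)\le2\mu_k$, and fix a nonprincipal ultrafilter $\omega$ on the indices. Let $T$ be the ultralimit of the pointed spaces $(X,d/\mu_k,x_k)$. Its points are the sequences $p=(p_k)$ in $X$ with $d(x_k,p_k)/\mu_k$ bounded, with distance
$$d_T(p,q)=\lim_\omega \frac{d(p_k,q_k)}{\mu_k},$$
where sequences at distance zero are identified.

Limits of geodesics are geodesics, so $T$ is geodesic. Gromov's four-point inequality [BH, III.H.1.22] holds in $(X,d/\mu_k)$ with an error tending to $0$, so it holds in $T$ with no error. Thus $T$ is a geodesic $0$-hyperbolic space, that is, an $\mathbb R$-tree.

**Proof of (i).** Since $\ell_k(x_k)\le2\mu_k$, the formula $h\cdot(p_k)=(\rho_k(h)p_k)$ defines an isometric action of $H$ on $T$. As $A$ is finite, every $p=(p_k)\in T$ satisfies
$$\max_{a\in A}d_T(p,ap)=\lim_\omega\frac{\ell_k(p_k)}{\mu_k}\ge1 .$$
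So there is no global fixed point.

**Proof of (ii).** Let $\Gamma\le H$ be finitely generated and stabilize an arc with distinct endpoints $p=(p_k)$ and $q=(q_k)$. The subgroup $\Gamma_0\le\Gamma$ fixing both endpoints has index at most $2$, so it has a finite nonempty generating set $A_0$. Let $D_k$ be the largest distance by which an element of $\rho_k(A_0)$ moves $p_k$ or $q_k$. Then
$$\lim_\omega\frac{D_k}{\mu_k}=0,\qquad \lim_\omega\frac{d(p_k,q_k)}{\mu_k}=d_T(p,q)>0 .$$
Hence $d(p_k,q_k)\ge6ND_k$ for $\omega$-almost every $k$, and in particular for infinitely many $k$. For these $k$, Proposition 3 shows that $\rho_k(\Gamma_0)$ is elementary. So is $\rho_k(\Gamma)$, which has the same limit set. If $\rho_k$ is injective, then $\Gamma\cong\rho_k(\Gamma)$. ∎

**Remark on the word "parabolic".** We count finite subgroups of peripheral subgroups as parabolic. This is how the hypothesis is used in the proof in [BS], and (i) is false otherwise. For example, let $P=(\mathbb Z/2)\wr\mathbb Z$, and let $G=P*\mathbb Z$, which is hyperbolic relative to the conjugates of $P$. Involutions of $P$ with supports of different sizes are not conjugate in $G$. They give infinitely many non-conjugate homomorphisms $\mathbb Z/2\to G$, yet $\mathbb Z/2$ fixes a point in every $\mathbb R$-tree on which it acts. For infinite images the two conventions agree.
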